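\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\aseq}{\mathbf{a}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\In}{In}

\title{Infinite excursions of rotor walks on nonamenable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Infinite excursions of rotor walks with independent random rotors are well understood on trees, where they are governed by a branching process. We show that the picture found there is a consequence of nonamenability. On every regular graph whose degree is large compared with a power of the inverse spectral gap, the rotor-router walk with independent uniform initial rotors is transient and has positive speed, whatever the cyclic orders. Transience holds even for uniform rotations of arbitrary rotor sequences, whereas every graph of subexponential growth carries a recurrent model of this kind. With no condition on the degree, we prove that a Cayley graph is nonamenable if and only if every invariant rotor configuration on it has either zero or infinitely many infinite excursions. In both nonamenable settings, for transient periodic balanced configurations, the number of infinite excursions among the first $N$ differs from its expectation for simple random walk by $O(\log N)$.
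\end{abstract}

\section{Introduction}

\subsection{Informal motivation}
Give every vertex of a graph a cyclic order of its neighbors, and choose a starting point in each order, independently and uniformly. A walker leaves each vertex towards its neighbors in turn. On a regular tree of degree at least four this walk is transient \cite{AH}. M\"uller and Orenshtein \cite{MO} found that it remains so if the cyclic order is replaced by an arbitrary sequence of neighbors, uniformly rotated at each vertex. Both proofs depend on the fact that a walker can leave a branch of a tree only through the edge by which it came. They do not apply to the product of a tree with $\Z$, or to a tiling of the hyperbolic plane.
\begin{itemize}
\item Is transience caused by the absence of cycles, or by expansion?
\item How much of a rotor sequence has to be random?
\end{itemize}
We show that expansion and large degree suffice, and that only the first two directions in each sequence need to be random.

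When the walker has gone to infinity we may send out another one. On $\N$, periodic balanced sequences can produce a positive but finite number of infinite excursions \cite{MO}. For independent rotor-routers on a regular tree, either there are none, or they are as frequent as for simple random walk \cite{AH}.
\begin{itemize}
\item On which graphs does one infinite excursion force infinitely many, and how frequent are they?
\end{itemize}
For invariant configurations on Cayley graphs, the graphs in question turn out to be exactly the nonamenable ones.

\subsection{General introduction and results}
The rotor-router walk with independent uniform initial rotors was introduced in \cite{PDDK}; see \cite{HLMPPW,HP} for background. Criteria for its transience are known on regular and general trees \cite{AH}, on periodic trees \cite{HS} and on Galton--Watson trees \cite{HMS}, and its speed on trees is studied in \cite{HS2}. General rotor sequences on regular trees are treated in \cite{MO}, which is our starting point.

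On graphs with cycles, recent progress concerns recurrence. Bou-Rabee and Peres \cite{BP} proved it for the clockwise walk on $\Z^2$ and for all graphs of maximal degree three. They point out that the percolation criterion used on trees no longer implies transience when there are cycles. They also give a transient planar example, in which pendant leaves imitate strongly biased rotors. Otherwise, the transience results we know of start from configurations that already contain infinite paths of rotors. These include aligned rotors on $\Z^d$ \cite{FGLP}, configurations with a path directed towards the origin \cite{FLP}, and the wired spanning forest \cite{Chan}.

Schramm showed that the asymptotic frequency of infinite excursions never exceeds the escape probability $\alpha$ of simple random walk \cite[Theorem 10]{HP}. The closest predecessors of our results on this frequency are \cite{AH}, for regular trees, and \cite{Chan}, for the wired spanning forest on transitive graphs. They give conditions under which the bound is attained.

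We prove three theorems. Write $I_N$ for the number of infinite excursions among the first $N$.

In Section \ref{sec:large} we consider any $\Delta$-regular graph with spectral gap $\gamma$ and $\Delta\ge\max(\Delta_0,\gamma^{-13})$, where $\Delta_0$ is an absolute constant. No symmetry is assumed. Theorem \ref{thm:main} shows that every uniform rotation model on such a graph is transient and has infinitely many infinite excursions. For the rotor-router walk with arbitrary cyclic orders, the speed is positive and $I_N=\alpha N+O(\log N)$. This applies to all sufficiently spread-out Cayley graphs of every nonamenable group, see Example \ref{ex:groups}. A lower bound on $\Delta$ by a power of $1/\gamma$ is necessary, see Example \ref{ex:rec}.

In Section \ref{sec:cayley} we drop both the condition on the degree and the independence. Theorem \ref{thm:cayley} characterizes nonamenable Cayley graphs by a zero--infinity law for the number of infinite excursions. On these graphs it also gives $I_N=\alpha N+O(\log N)$ for every transient invariant configuration that is periodic and balanced.

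In Section \ref{sec:subexp} we show that high dimension is no substitute for expansion. By Theorem \ref{thm:subexp}, every graph of subexponential growth, and in particular every $\Z^d$, carries a recurrent uniform rotation model. Its sequences vary from vertex to vertex. We do not decide whether the classical rotor-router walk on $\Z^3$ is transient.

Two estimates replace the branching process in the proof of Theorem \ref{thm:main}. The first says that nearly all visited vertices are only ever left in their first direction, no matter where the walker is sent when it meets its past. The second says that a large strongly connected subgraph is exponentially unlikely to consist almost entirely of first directions. A late return to the origin would produce such a subgraph. Our other tools are classical: the least action principle (see \cite{HLMPPW}), Wilson's cycle popping \cite{Wi}, mass transport \cite{BLPS}, and a lemma of Schramm recorded in \cite{Ko}.

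\subsection{Formal definition}
Let $G=(V,E)$ be an infinite connected simple graph of bounded degree, with root $o$. Let $|x|$ be the distance from $x$ to $o$. A \emph{rotor sequence} at $v$ is a sequence $\aseq_v(1),\aseq_v(2),\ldots$ of neighbors of $v$. We always assume that it is \emph{non-degenerate}, that is, each neighbor occurs infinitely often. A \emph{configuration} assigns a rotor sequence to every vertex.

The \emph{rotor walk} $X$ starts at $o$, and on its $k$th departure from $v$ it moves to $\aseq_v(k)$. By non-degeneracy it visits either every vertex infinitely often (it is \emph{recurrent}) or every vertex finitely often (it is \emph{transient}). In the second case the unused rotors form a configuration, in which we start a second walker from $o$, and so on. Each departure from $o$ begins an \emph{excursion}, which is \emph{infinite} if the walker does not come back.

A sequence is \emph{$L$-periodic and balanced} if it has period $L$ and all neighbors occur equally often in a period. The case $L=\deg v$ is the \emph{rotor-router} model.

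\begin{definition}[Uniform rotation and uniform shift models, after \cite{MO}]
Fix a rotor sequence at each vertex $v$, and label the neighbors of $v$ by the integers modulo $\deg v$. In the \emph{uniform rotation model} we add one uniform random label to all terms of the sequence at $v$, independently for each $v$. In the \emph{uniform shift model} the sequences are periodic, and each is started at an independent uniform point of its period.
\end{definition}

Unlike in \cite{MO}, the sequence may depend on the vertex. Both models contain the \emph{uniform rotor-router walk}, with arbitrary cyclic orders and independent uniform initial rotors.

Suppose that $G$ is $\Delta$-regular. Let $S$ be simple random walk, $P$ its transition operator, $\rho$ the norm of $P$ on $\ell^2(V)$, and $\gamma=1-\rho$ the \emph{spectral gap}. The graph is \emph{nonamenable} if $\gamma>0$. In this case we put $g=\sum_{k\ge0}P^k(o,o)$, so that $\alpha=1/g$. For a kernel $Q$ we write $Q(x,A)=\sum_{y\in A}Q(x,y)$.

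\section{Arbitrary graphs: deterministic properties}

Let $u_n(v)$ be the total number of departures from $v$ by the first $n$ walkers, with $u_n\equiv\infty$ if one of them is recurrent. There are at least $n$ infinite excursions exactly when $u_n$ is finite, and the $n$th of them is then excursion number $u_n(o)$. Consequently
\begin{equation}\label{eq:invert}
u_n(o)=gn+O(\log n)\quad\Longrightarrow\quad I_N=\alpha N+O(\log N).
\end{equation}
For a finite set $\Lambda\ni o$, define $u_{n,\Lambda}$ in the same way, with each walker stopped when it steps out of $\Lambda$. For $w:V\to\{0,1,\ldots,\infty\}$ let
\[
(\In w)(y)=\sum_x\#\{k\le w(x):\aseq_x(k)=y\}.
\]
Then $u_n=n\delta_o+\In u_n$, and $u_{n,\Lambda}$ satisfies the same equation on $\Lambda$.

If the first rotors at some vertices form a directed cycle, \emph{popping} the cycle means deleting these rotors. Let $\ell_x(y)$ be the number of visits to $y$ by a single walker started at $x$. The next lemma collects standard facts in the form we need.

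\begin{lemma}\label{lem:abelian}
\begin{enumerate}
\item If $w\ge n\delta_o+\In w$, then $w\ge u_n$. Moreover $u_{n,\Lambda}\uparrow u_n$ as $\Lambda\uparrow V$.
\item Popping a cycle $C$ lowers $\ell_x$ by $\one_C$ if the walk from $x$ visits $C$, and leaves it unchanged otherwise.
\item If the walk from $o$ is transient, then so is the walk from every vertex. In that case $c(x)=\ell_x(x)-1$ satisfies $c=\In c$, and the map $F(x)=\aseq_x(c(x)+1)$ has no cycle.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Consider the first departure that makes a count exceed $w$, say at $y$. It requires $w(y)+1$ visits to $y$, but there have been at most $n\delta_o(y)+\In w(y)$. So there is no such departure. The same argument shows that $u_{n,\Lambda}$ increases with $\Lambda$ and is at most $u_n$. Its limit solves $w=n\delta_o+\In w$, and hence equals $u_n$.

(2) The walks in the two configurations agree until they reach $C$. The original walk then goes once around $C$, after which positions and unused rotors coincide.

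(3) Go through a list in which every directed cycle of $G$ appears infinitely often, and pop each one when possible. Let $c(x)$ be the total number of rotors deleted at $x$. Then $c=\In c$, and (2) gives $c(x)+1\le\ell_x(x)$. So $c(o)$ is finite, and by non-degeneracy $c$ is finite everywhere. A cycle of $F$ would eventually have been popped, so there is none. Let $w$ be $c$ plus the indicator of the ray $x,F(x),F^2(x),\ldots$. Then $w=\delta_x+\In w$, and (1) with root $x$ gives $\ell_x(x)\le c(x)+1$.
\end{proof}

A map $F$ without cycles defines a spanning forest, in which two vertices lie in the same tree if their rays merge.

\begin{lemma}\label{lem:rays}
If the first rotors form no cycle, then the support of $u_n$ meets at most $n$ trees of their forest.
\end{lemma}

\begin{proof}
Otherwise the support of some $u_{n,\Lambda}$ contains vertices of $n+1$ different trees. If a vertex of $\Lambda$ is visited, its first rotor is used. Hence each of the $n+1$ rays is traversed up to and including its first edge out of $\Lambda$. These edges are distinct, but only $n$ walkers leave $\Lambda$.
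\end{proof}

\begin{lemma}\label{lem:balanced}
Let $G$ be regular and nonamenable, and let all sequences be $L$-periodic and balanced. Then $u_n(o)\ge gn-O(\log n)$. If $o\in D\subset\Lambda$, and $u_{n,\Lambda}\le L$ at all vertices outside $D$ that are adjacent to $D$, then
\[
u_{n,\Lambda}(o)\le gn+L+L\sum_{k\ge0}P^k(o,D).
\]
\end{lemma}

\begin{proof}
Among the first $m$ rotors at a vertex, the number pointing to a given neighbor is within $L/\Delta$ of $m/\Delta$. Thus $|\In w-Pw|\le L$ for every finite-valued $w$.

If $u_n$ is finite, iterating $u_n\ge n\delta_o+Pu_n-L$ gives $u_n(o)\ge gn-n\rho^k/\gamma-Lk$ for all $k$. Take $k=\lceil\gamma^{-1}\log n\rceil$.

On $D$ we have $u_{n,\Lambda}\le n\delta_o+Pu_{n,\Lambda}+L$. Apply optional stopping at the exit time of $S$ from $D$, whose mean is at most $\sum_kP^k(o,D)$.
\end{proof}

\section{Nonamenable graphs of large degree}\label{sec:large}

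\subsection{Diffuse configurations: transience}
Call $f(v)=\aseq_v(1)$ the \emph{first direction} at $v$. The \emph{second direction} $s(v)$ is the first term of $\aseq_v$ that differs from $f(v)$.

\begin{definition}
A random configuration on a $\Delta$-regular graph is \emph{diffuse} if the sequences at different vertices are independent, each $f(v)$ is uniform on the neighbors of $v$, and $\pr[s(v)=w]\le\Delta^{-2/3}$ for all $v,w$.
\end{definition}

The directions $f(v)$ and $s(v)$ may determine each other, and nothing is assumed about later directions. Every uniform rotation model is diffuse, because there $s(v)$ is uniform too. So is every balanced uniform shift model with period $k\Delta\le\Delta^{4/3}$. Indeed, at most $k$ runs of equal rotors per period are followed by $w$, and each has length at most $k$, so $\pr[s(v)=w]\le k/\Delta$.

\begin{theorem}\label{thm:main}
There is an absolute constant $\Delta_0$ with the following property. Let $G$ be $\Delta$-regular with spectral gap $\gamma>0$, and let $\Delta\ge\max(\Delta_0,\gamma^{-13})$. For every diffuse configuration on $G$ the following hold.
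\begin{enumerate}
\item The rotor walk is transient a.s. In fact, a.s.\ for all large $t$,
\[
|X_t|\ge\Delta^{-1/10}\,\#\{X_0,\ldots,X_t\}.
\]
The first excursion is infinite with probability at least $1-\Delta^{-1/20}$.
\item There are infinitely many infinite excursions a.s.
\item If all sequences are $L$-periodic and balanced, then $I_N=\alpha N+O(\log N)$ a.s.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:router}
On a graph as in Theorem \ref{thm:main}, and for any cyclic orders, the uniform rotor-router walk satisfies $\liminf|X_t|/t>0$ and $I_N=\alpha N+O(\log N)$ a.s.
\end{corollary}

\begin{proof}
For the speed we use an observation from \cite{FLP}. By transience, $o$ is left at most $k\Delta$ times for some random $k$. Then no vertex is left more than $k\Delta$ times. The first such vertex would have been entered $k+1$ times from a single neighbor, which would already have been left more than $k\Delta$ times. Hence $t\le k\Delta\,\#\{X_0,\ldots,X_t\}$.
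\end{proof}

\begin{example}[Nonamenable groups]\label{ex:groups}
Let $\Gamma$ be a nonamenable group with a finite symmetric generating set $\Sigma\not\ni1$. Let $B_k$ be the ball of radius $k$, and let $G_k$ be the Cayley graph with generators $B_k\setminus\{1\}$. Then Theorem \ref{thm:main} applies to $G_k$ for all large $k$.

Indeed, for a unit vector $h\in\ell^2(\Gamma)$ put $d(x)=\|h-h(\cdot\,x)\|$. The gap $\gamma_k$ of $G_k$ is the infimum over $h$ of the average of $d^2/2$ on $B_k\setminus\{1\}$. For $\sigma\in\Sigma$ we have $d(\sigma)\le d(x)+d(\sigma x)$. Squaring and summing over $x\in B_{k-1}$ gives $|B_{k-1}|\,d(\sigma)^2\le4\sum_{B_k}d^2$. Hence $\gamma_k\ge\gamma_1/(4|\Sigma|+4)$, while the degree tends to infinity.

The theorem also covers all regular planar graphs of large degree. There a finite set $A$ spans at most $3|A|$ edges, so $\gamma$ is bounded below by Cheeger's inequality.
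\end{example}

\begin{example}[The degree must depend on the gap]\label{ex:rec}
Let $\Delta\ge9$ be an odd multiple of $3$. For each vertex $v$ of the $3$-regular tree take a copy of $K_{\Delta+1}$, delete $(\Delta-3)/2$ disjoint edges, and join their endpoints to $v$. The resulting graph is $\Delta$-regular. A finite set $A$ has at least $c|A|/\Delta$ boundary edges, so $\gamma\ge c'\Delta^{-4}$ by Cheeger's inequality.

Space the three tree edges equally in the cyclic order at $v$. The steps of the uniform rotor-router walk along tree edges then form a uniform rotor-router walk on the $3$-regular tree, which is recurrent \cite{AH,BP}.
\end{example}

For the rest of this section we assume the hypotheses of Theorem \ref{thm:main} and put
\[
\eta=\Delta^{-1/100}.
\]
By the choice of $\Delta_0$, this is as small as we wish. The gap is at least $\eta^8$. We redefine $\gamma=\eta^8$, and use only that $\rho\le1-\gamma$.

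\subsection{Explorations: second directions are rare}
An \emph{exploration} is an infinite random sequence of distinct vertices $v_1=o,v_2,\ldots$ such that $v_{i+1}$ is determined by the rotor sequences at $v_1,\ldots,v_i$. Let $\CF_i$ be the $\sigma$-field generated by these sequences, and let $A_i=\{v_1,\ldots,v_i\}$. Given $\CF_{i-1}$, the sequence at $v_i$ has its original law.

The exploration is \emph{greedy outside} a set $J$ of indices if $v_{i+1}=f(v_i)$ whenever $i\notin J$ and $f(v_i)\notin A_i$. For instance, the vertices visited by $X$, in order of first visit, form an exploration that is greedy outside $\emptyset$. Put
\[
R_m=\#\{2\le i\le m:v_i\ne f(v_{i-1})\},\qquad W_m=\#\{i\le m:s(v_i)\in A_m\}.
\]

\begin{lemma}\label{lem:explore}
Let $m\ge\eta^{-47}$, and let $J$ be a deterministic set with $|J|\le m/\Delta$. For every exploration that is greedy outside $J$,
\[
\pr[R_m+W_m>\eta^9m]\le\exp(-\eta^{46}m).
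\]
\end{lemma}

\begin{proof}
We first describe the idea. The exploration is unlikely to meet its past except where the past is dense. By nonamenability, a fraction $\gamma$ of the times spent in dense places are soon followed by a very long stretch away from them. There is room for only a few such stretches.

We use two elementary bounds. If $\xi_j\in\{0,1\}$ are adapted, with conditional means $p_j$, then for finite sums
\begin{equation}\label{eq:chernoff}
\pr\Big[\sum p_j\ge2\sum\xi_j+t\Big]\le e^{-t/2},\qquad
\pr\Big[\sum\xi_j\ge2\sum p_j+t\Big]\le e^{-t}.
\end{equation}
These hold because $\exp\sum(p_j/2-\xi_j)$ and $\exp\sum(\xi_j-2p_j)$ are supermartingales.

Let $Q=\sum_{k\ge1}P^k$, so that $\|Q\|\le1/\gamma$. For $k\ge2$ we have
\[
P^k(x,y)=\langle P\delta_x,P^{k-2}P\delta_y\rangle\le\rho^{k-2}/\Delta,
\]
and therefore $Q(x,y)\le2/(\gamma\Delta)=2\eta^{92}$. Set
\[
\theta=\eta^{52},\qquad K=\lceil\eta^{-9}\rceil,\qquad T=\lceil\eta^{-27}\rceil,\qquad A_i^+=A_i\cup s(A_{i-1}).
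\]
Call the index $i$ \emph{crowded} if $Q(v_i,A_i^+)\ge\theta$. This event belongs to $\CF_{i-1}$. Let $B$ be the set of $v_i$ with $i\le m$ crowded, and let $U=A_m\setminus B$.

\emph{Step 1: simple random walk escapes from $B$.}
For finite $A$ and $x\in A$, let $\mathrm{es}_A(x)$ be the probability that $S$, started at $x$, avoids $A$ at all positive times. Set $\mathrm{es}_A=0$ off $A$. By the last-exit decomposition, $h=(I-P)^{-1}\mathrm{es}_B$ is the probability of hitting $B$. Hence
\[
\sum_{x\in B}\mathrm{es}_B(x)=\langle h,(I-P)h\rangle\ge\gamma\|h\|^2\ge\gamma|B|.
\]
Counting each pair of points of $U$ at the later one, we find
\[
\|P\one_U\|^2=\langle\one_U,P^2\one_U\rangle\le\langle\one_U,Q\one_U\rangle\le2\theta m.
\]
Since $Q=(I-P)^{-1}P$, this gives $\langle\one_B,Q\one_U\rangle\le\gamma^{-1}\sqrt{2\theta}\,m$. On $B$ we have $\mathrm{es}_{A_m}\ge\mathrm{es}_B-Q\one_U$, and so
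\begin{equation}\label{eq:escape}
\sum_{x\in B}\mathrm{es}_{A_m}(x)\ge\gamma|B|-\sqrt2\,\eta^{18}m.
\end{equation}

\emph{Step 2: so does the exploration.}
Let $\xi_i$ be the indicator that $i$ is crowded but none of $i+K,\ldots,i+T$ is. Let $p_i=\E[\xi_i\mid\CF_{i-1}]$. Suppose that $i\le m$ is crowded and that $[i,i+T)$ misses $J$. Given $\CF_{i-1}$, we can couple the exploration with a simple random walk from $v_i$, so that $v_{i+k}=S_k$ for $k\le T$ as long as $S_1,\ldots,S_k$ are distinct and outside $A_i$.

For $k\le T$ the set $A_{i+k}^+\setminus A_i^+$ has at most $2T$ points. They contribute at most $4T\eta^{92}<\theta/2$ to $Q(v_{i+k},A_{i+k}^+)$. So $\xi_i=1$ provided that $S_1,\ldots,S_T$ are distinct and outside $A_i$, and that $Q(S_k,A_i^+)<\theta/2$ for all $k\ge K$. Using Markov's inequality and then enlarging the sets, we get
\[
p_i\ge\mathrm{es}_{A_m}(v_i)-\frac{T^2}{\Delta}-\frac2\theta\sum_{k\ge K}(P^kQ)(v_i,A_m^+).
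\]
Sum over these $i$. At most $T|J|\le2\eta^{73}m$ crowded indices are excluded by $J$, and $T^2/\Delta\le4\eta^{46}$. Since the $v_i$ are distinct and $|A_m^+|\le2m$, the last terms add up to at most
\[
\frac2\theta\,\frac{\rho^K}{\gamma^2}\,\sqrt2\,m\le3\eta^{-68}e^{-1/\eta}m.
\]
Together with \eqref{eq:escape} this yields
\begin{equation}\label{eq:sum}
\sum_{i\le m}p_i\ge\gamma|B|-2\eta^{18}m.
\end{equation}

\emph{Step 3: few indices are crowded.}
Among $T$ consecutive indices at most $K$ have $\xi_i=1$. Hence $\sum_{i\le m}\xi_i\le K\lceil m/T\rceil\le4\eta^{18}m$. The variable $\xi_i$ is $\CF_{i+T-1}$-measurable. We may therefore apply the first bound in \eqref{eq:chernoff} to each residue class modulo $T$, with $t=\eta^{18}m/T$. Outside an event of probability $T\exp(-\eta^{45}m/4)$ we obtain $\sum_{i\le m}p_i\le9\eta^{18}m$. By \eqref{eq:sum} we then have $|B|\le11\eta^{10}m$.

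\emph{Step 4: conclusion.}
Call $i$ a \emph{collision} if $f(v_i)$ or $s(v_i)$ lies in $A_i^+$, and let $Z$ be the number of collisions $i\le m$. If $i$ is not crowded, its conditional probability of being a collision is at most $(1+\Delta^{1/3})\theta\le\eta^{18}$. By the second bound in \eqref{eq:chernoff}, outside a further event of probability $\exp(-\eta^{10}m)$,
\[
Z\le|B|+2\eta^{18}m+\eta^{10}m\le13\eta^{10}m.
\]

Greediness gives $R_m\le Z+|J|$. Suppose that $i$ is counted by $W_m$ and is not a collision. Then $s(v_i)=v_j$ for some $i<j\le m$, and different such $i$ give different $j$. Either $j$ is counted by $R_m$, or $v_j=f(v_{j-1})$. In the second case $j-1\ne i$, because $f(v_i)\ne s(v_i)$. Then $j-1>i$, and $j-1$ is a collision. Thus $W_m\le2Z+R_m$, and
\[
R_m+W_m\le4Z+2|J|\le\eta^9m.
\]
For $m\ge\eta^{-47}$ the two exceptional probabilities add up to at most $\exp(-\eta^{46}m)$.
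\end{proof}

\subsection{Strongly connected subgraphs: an exponential bound}
Call a directed edge $x\to y$ of $G$ \emph{free} if $y\ne f(x)$. Let $\mathcal H_m$ be the event that there is a strongly connected directed subgraph of $G$ which contains $o$, has $m$ vertices, and has at most $2\eta^9m$ free edges.

\begin{lemma}\label{lem:ears}
For $m\ge\eta^{-47}$ we have $\pr[\mathcal H_m]\le\exp(-\gamma m/4)$.
\end{lemma}

\begin{proof}
We build the subgraph from a few paths, each of which must return to the part built before it. Put $j=\lfloor2\eta^9m\rfloor$, and let $H$ be a subgraph as in $\mathcal H_m$.

List its vertices as follows, starting with $o$. Let $A$ be the set listed so far. Let $x_0$ be the earliest listed vertex with an edge of $H$ to some $x_1\notin A$. Choose a shortest directed path $x_1,\ldots,x_t,x_{t+1}$ in $H$ from $x_1$ to $A$, and append $x_1,\ldots,x_t$ to the list. We call $x_0,\ldots,x_{t+1}$ an \emph{ear}, with \emph{inner vertices} $x_1,\ldots,x_t$. If $q$ ears are needed to list all vertices, they contain $m-1+q$ distinct directed edges. As $H$ has at most $m+j$ edges, $q\le j+1$.

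Fix a labeling of the edges out of each vertex by $1,\ldots,\Delta$. The \emph{pattern} of the construction records:
\begin{itemize}
\item the positions in the list of the vertices $x_1$;
\item the positions of the vertices $x_0$, which form a non-decreasing sequence;
\item the positions of the inner vertices whose outgoing edge in their own ear is free;
\item the labels of these free edges and of the edges $x_0\to x_1$.
\end{itemize}
Each of the first three items is encoded by a subset of $\{1,\ldots,2m\}$ with at most $j+1$ elements. There are at most $(2em/(j+1))^{j+1}\le\Delta^{j+1}$ such subsets. So there are at most $\Delta^{5(j+1)}$ patterns.

Now fix a pattern, and try to construct the ears from it. Use the recorded label where there is one, and follow $f$ otherwise. Stop with \emph{failure} as soon as an inner vertex is not new, or an ear does not end in the set $A$ listed before it. Otherwise the attempt is a \emph{success}. On $\mathcal H_m$ some pattern succeeds. Note that $f$ is read only at new vertices, so each value read is uniform given the previous ones.

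Let $\beta=1+\gamma/2$ and $h_A=\sum_{k\ge0}\beta^kP^k\one_A$. The operator $\sum_k\beta^kP^k$ has norm at most $2/\gamma$. The function $h_A$ is positive, is at least $1$ on $A$, and satisfies $\beta Ph_A\le h_A$. In particular $h_A(y)\le\Delta h_A(x)$ for neighbors $x,y$. Let $\Pi$ be the product of
\[
\beta\,\frac{h_A(f(x))}{h_A(x)}
\]
over the vertices $x$ at which $f$ is read, where $A$ is the set listed before the current ear. Each factor has conditional mean at most one, so $\E\Pi\le1$.

Suppose the attempt succeeds, with final set $A^*$. Along an ear, the ratios $h_A(x_{i+1})/h_A(x_i)$, $1\le i\le t$, have product $h_A(x_{t+1})/h_A(x_1)\ge1/h_{A^*}(x_1)$. In total at most $j$ of these ratios are missing from $\Pi$, and each is at most $\Delta$. Hence
\[
\Pi\ge\beta^{m-1-j}\,\Delta^{-j}\prod_{\text{ears}}\frac1{h_{A^*}(x_1)}.
\]
The vertices $x_1$ are $q$ distinct points of $A^*$, and $\langle\one_{A^*},h_{A^*}\rangle\le2m/\gamma$. By the inequality of arithmetic and geometric means,
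\[
\prod_{\text{ears}}h_{A^*}(x_1)\le\Big(\frac{2m}{\gamma q}\Big)^q\le\Big(\frac{2m}{\gamma(j+1)}\Big)^{j+1}\le\Delta^{j+1}.
\]
Markov's inequality and a union bound over patterns give
\[
\pr[\mathcal H_m]\le\Delta^{7(j+1)}\beta^{-(m-1-j)}.
\]
This proves the lemma, since $\log\beta\ge\eta^8/3$ and $(j+1)\log\Delta=O(\eta^9\log(1/\eta)\,m)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of part (1)]
Let $v_1,v_2,\ldots$ be the vertices visited by $X$, in order of first visit. Suppose that $\{X_0,\ldots,X_t\}=A_m$. Form a directed graph from three sets of edges:
\begin{itemize}
\item the edges by which $v_2,\ldots,v_m$ were first entered;
\item the edges by which the vertices of $A_m\setminus\{X_t\}$ were last left before time $t$;
\item a geodesic from $X_t$ to $o$.
\end{itemize}
The first set leads from $o$ to every point of $A_m$, and the second from every point of $A_m$ to $X_t$. So the graph is strongly connected, and it has $m'\ge m$ vertices.

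At most $R_m$ edges of the first set are free. A vertex $v$ that has been left by a free edge has also been left towards $s(v)$, so that $s(v)\in A_m$. Hence at most $W_m$ edges of the second set are free. It follows that if $|X_t|\le\eta^9m$, then either $R_m+W_m>\eta^9m$, or $\mathcal H_{m'}$ occurs for some $m'\ge m$.

By Lemmas \ref{lem:explore} and \ref{lem:ears} and the Borel--Cantelli lemma, a.s.\ this happens for only finitely many $m$. The range tends to infinity and $\eta^9\ge\Delta^{-1/10}$, so the bound on $|X_t|$ follows.

Let $m_0=\lceil\eta^{-47}\rceil$. The first $m_0$ steps are self-avoiding except with probability $m_0^2/\Delta$. So the probability of ever returning to $o$ is at most
\[
\frac{m_0^2}{\Delta}+\sum_{m\ge m_0}\big(e^{-\eta^{46}m}+e^{-\gamma m/4}\big)\le\eta^5=\Delta^{-1/20}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of parts (2) and (3)]
Run $n$ walkers, stopped when they leave a finite set $\Lambda\ni o$. Let $H=H_{n,\Lambda}\subset\Lambda$ be the strongly connected component of $o$ in the graph of traversed directed edges. We claim that a.s.
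\begin{equation}\label{eq:H}
|H_{n,\Lambda}|<n^2\qquad\text{for all large $n$ and all $\Lambda$.}
\end{equation}

Let $v_1,\ldots,v_m$ be the vertices of $H$ in order of first visit. A walker that leaves $H$ never returns to it, so each walker leaves $H$ exactly once. Call the edges used for this \emph{cuts}. We describe a cut by the index $i$ of its tail $v_i$ and by its label. For given $n$ and $m$ there are at most $(\Delta m+1)^n$ possible lists of descriptions.

Each list defines an exploration. Run the rotor walk, and on the first $n$ occasions on which it takes a listed edge, put the walker back at $o$ instead of letting it arrive. Record the vertices in order of first visit. This exploration is greedy outside the set of at most $n$ listed indices. Steps outside $H$ do not affect the rotors in $H$. So for the true list of cuts the exploration begins with $v_1,\ldots,v_m$.

The edges of first entrance to $v_2,\ldots,v_m$ lie in $H$, and at most $R_m$ of them are free. Add to them a spanning tree of $H$ that consists of traversed edges and is directed towards $o$. If its edge out of $v$ is free, then $v\to s(v)$ was traversed, so this edge either ends in $H$ or is a cut. We obtain a strongly connected graph on $H$ with at most $R_m+W_m+n$ free edges.

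If $n\ge\Delta$ and $m\ge n^2$, then $n\le m/\Delta\le\eta^9m$. By Lemmas \ref{lem:explore} and \ref{lem:ears},
\[
\pr\big[\,|H_{n,\Lambda}|=m\text{ for some }\Lambda\,\big]\le(\Delta m+1)^{\sqrt m}e^{-\eta^{46}m}+e^{-\gamma m/4}.
\]
This is summable over such pairs $(n,m)$, which proves \eqref{eq:H}.

If $u_n\equiv\infty$, then by Lemma \ref{lem:abelian}(1) any given finite set of directed edges is traversed when $\Lambda$ is large. This contradicts \eqref{eq:H}. So all $u_n$ are finite, which is part (2).

For part (3), note that a vertex left at least $L$ times has used all its outgoing edges. If it is adjacent to $H$, it therefore belongs to $H$. So Lemma \ref{lem:balanced} applies with $D=H$. By \eqref{eq:H} we have $P^k(o,H)\le\rho^k|H|^{1/2}\le n\rho^k$. Thus, uniformly in $\Lambda$,
\[
u_{n,\Lambda}(o)\le gn+L+L\sum_k\min(1,n\rho^k)=gn+O(\log n).
\]
Let $\Lambda\uparrow V$, and conclude by the lower bound in Lemma \ref{lem:balanced} and by \eqref{eq:invert}.
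\end{proof}

\section{Cayley graphs}\label{sec:cayley}

\subsection{Invariant configurations: a criterion for nonamenability}
Let $G$ be a Cayley graph of an infinite finitely generated group. A random configuration is \emph{invariant} if its law is preserved by the translations of the group. We assume neither independence nor large degree.

\begin{theorem}[Number of infinite excursions]\label{thm:cayley}\leavevmode
\begin{enumerate}
\item Let $G$ be nonamenable. For every invariant configuration, the number of infinite excursions is a.s.\ either zero or infinite. If the sequences are $L$-periodic and balanced, then a.s.\ either the walk is recurrent or $I_N=\alpha N+O(\log N)$.
\item Let $G$ be amenable. Then there is an invariant configuration with exactly one infinite excursion a.s.
\end{enumerate}
\end{theorem}

We use the mass transport principle \cite{BLPS}: if $M(x,y)\ge0$ is invariant under translating both arguments, then $\sum_yM(o,y)=\sum_xM(x,o)$.

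Let $F$ be an invariant random map that sends each vertex to a neighbor and has no cycle. Attach independent uniform labels in $[0,1]$ to the edges $x\to F(x)$, and delete those with label below $1/j$. Call the remaining components \emph{$j$-cells}. Each cell has exactly one vertex whose outgoing edge was deleted. If every vertex sends unit mass to this vertex, mass transport shows that all cells are finite. As $j\to\infty$, the cell of $x$ increases to the tree of $x$.

The following estimate is a form of Schramm's lemma, see \cite{Ko}.

\begin{lemma}\label{lem:schramm}
Let $\pi_k=\sum_{\mathcal T}P^k(o,\mathcal T)^2$, where the sum is over the trees of $F$. Then $\E\pi_k\le\rho^{2k}$.
\end{lemma}

\begin{proof}
Let $\tau(x,y)$ be the probability that $x$ and $y$ lie in the same tree. Mass transport with $M(z,x)=P^k(z,x)\sum_yP^k(z,y)\tau(x,y)$ gives $\E\pi_k=\sum_yP^{2k}(o,y)\tau(o,y)$. If $C$ is the $j$-cell of $o$, a second mass transport gives
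\[
\E P^{2k}(o,C)=\E\frac{\langle\one_C,P^{2k}\one_C\rangle}{|C|}\le\rho^{2k}.
\]
Now let $j\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cayley}}

\begin{proof}[Proof of part (1)]
By Lemma \ref{lem:abelian}(3), transience is a translation-invariant event. We may therefore condition on it. Let $c$ and $F$ be as in that lemma, and note that $F$ is invariant. Delete the first $c(x)$ rotors at every $x$, and let $u'_n$ be the departure counts in the resulting configuration, whose first rotors are given by $F$. Since $c=\In c$, the function $w=c+u_n'$ solves $w=n\delta_o+\In w$ in the original configuration. Hence
\[
u_n\le c+u_n'.
\]

By Lemma \ref{lem:schramm}, $Y=\sum_k\rho^{-k}\pi_k$ is finite a.s. By Lemma \ref{lem:rays}, the support $D_n$ of $u_n'$ is covered by $n$ trees of $F$. The Cauchy--Schwarz inequality gives
\[
P^k(o,D_n)\le(n\pi_k)^{1/2}\le(nY\rho^k)^{1/2}.
\]
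In particular $D_n\ne V$. So $u_n'$ is finite, and hence so is $u_n$, for every $n$.

In the periodic balanced case, the new sequences are again $L$-periodic and balanced. Apply Lemma \ref{lem:balanced} to $u'_{n,\Lambda}$ with $D$ its support, and let $\Lambda\uparrow V$. We get
\[
u_n(o)\le c(o)+gn+L+L\sum_k\min\big(1,(nY\rho^k)^{1/2}\big)=gn+O(\log n).
\]
The lower bound in Lemma \ref{lem:balanced} and \eqref{eq:invert} finish the proof.
\end{proof}

\begin{proof}[Proof of part (2)]
An amenable Cayley graph has an invariant random spanning tree with at most two ends \cite[Theorem 5.3]{BLPS}. Orient it towards a uniformly chosen end. This gives an invariant map $F$ with a single tree. We put $\aseq_x(1)=F(x)$, so that the first walker is transient.

The rest of $\aseq_x$ consists of blocks numbered $j=1,2,\ldots$. Let $C$ be the $j$-cell of $x$, and let $b$ be the largest number of rotors that precede block $j$ at a vertex of $C$. Define $m_0=j$ and $m_{i+1}=b+\Delta m_i$. Block $j$ at $x$ lists the neighbors of $x$ that lie in $C$, in the order of the generators, and repeats this list $m_{|C|}$ times. The configuration is invariant. It is non-degenerate because the cells of $x$ exhaust $V$.

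Suppose that the second walker is transient too, and let $C$ be the $j$-cell of $o$, with $j$ so large that $|C|\ge2$. Both walkers leave $C$, but only one first rotor points out of $C$. So some vertex of $C$ uses up its block $j$, and is left at least $m_{|C|}$ times. For $i<|C|$, if a vertex of $C$ is left at least $m_{i+1}$ times, then each of its neighbors in $C$ is entered, and hence left, at least $m_i$ times. As $C$ is connected, $u_2(o)\ge j$. This holds for all large $j$, a contradiction.
\end{proof}

\section{Graphs of subexponential growth}\label{sec:subexp}

\subsection{Uniform rotations: recurrence}

\begin{theorem}\label{thm:subexp}
Let $G$ have degrees at most $\Delta$, and suppose that $\sum_x\lambda^{|x|}<\infty$ for all $\lambda\in(0,1)$. Then there are rotor sequences on $G$ whose uniform rotation model is recurrent a.s.
\end{theorem}

\begin{proof}
We shall order the vertices as $x_1=o,x_2,\ldots$ and choose rapidly increasing integers $k_1<k_2<\cdots$. Every vertex draws an infinite sequence of independent uniform neighbors. The rotor sequence at $x_i$ repeats each draw $k_i$ times. A walker caught in a cycle then leaves it at the vertex of lowest index, and this creates a drift towards $o$.

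The law of this configuration is unchanged by independent uniform rotations. By Fubini's theorem it suffices to show that it is recurrent a.s.

\emph{Step 1: the order.}
Let $\varepsilon=1/(6\Delta^2)$ and $\lambda=1-\varepsilon\Delta^{-3}$. The random walk with conductances $\lambda^{\min(|x|,|y|)}$ on the edges $\{x,y\}$ is positive recurrent. Let $\phi(x)\ge|x|$ be its mean hitting time of $o$ from $x$. For $x\ne o$ there are weights $w_y\in\{\lambda,1\}$ with
\[
\sum_{y\sim x}w_y(\phi(y)-\phi(x))=-\sum_{y\sim x}w_y.
\]
Put $D(x)=\max_{y\sim x}(\phi(y)-\phi(x))_+$. It follows that, for $x\ne o$,
\begin{equation}\label{eq:phi}
\frac1{\deg x}\sum_{y\sim x}(\phi(y)-\phi(x))\le\varepsilon\Delta^{-3}D(x)-\frac12,\qquad
\max_{y\sim x}\phi(y)\le2\Delta\phi(x).
\end{equation}
Order the vertices by non-decreasing $\phi$. Every $x\ne o$ has a neighbor with smaller $\phi$, so each set $V_n=\{x_1,\ldots,x_n\}$ is connected.

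\emph{Step 2: an idealized process.}
Fix $n$. A state consists of a vertex outside $V_n$, the \emph{head}, and of arrows at finitely many other vertices outside $V_n$. Following the arrows from any of these vertices leads to the head or to $V_n$. In one step the head places an arrow towards its next draw $y$.
\begin{itemize}
\item If $y$ lies in $V_n$ or leads there, the process stops.
\item If $y\notin V_n$ carries no arrow, it becomes the head.
\item Otherwise a cycle has been closed. Its vertex of lowest index loses its arrow and becomes the head.
\end{itemize}
We claim that the process stops a.s. Let $z_t$ be the head at time $t$. Put $Y_t=\phi(z_t)$ and
\[
b_t=\frac1{\deg z_t}\sum_{y\sim z_t,\ y\text{ has an arrow}}(\phi(y)-\phi(z_t))_+,
\]
with $Y_t=b_t=0$ once the process has stopped. Write $\E_t$ for expectation given the history up to time $t$. For the draw $y$ we always have $Y_{t+1}\le\phi(y)$. If $y$ has an arrow, then also $Y_{t+1}\le Y_t$. So before the process stops, \eqref{eq:phi} gives
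\[
\E_tY_{t+1}-Y_t\le\varepsilon\Delta^{-3}D(z_t)-\tfrac12-b_t.
\]

Moreover $b_t+\E_tb_{t+2}\ge\Delta^{-3}D(z_t)$. To see this, let $D(z_t)>0$ be attained at $y$. If $y$ has an arrow, then $b_t\ge D(z_t)/\Delta$. If not, then with probability at least $\Delta^{-2}$ the head draws $y$ and $y$ draws $z_t$. The head is then back at $z_t$ and $y$ has an arrow, so $b_{t+2}\ge D(z_t)/\Delta$.

Let $Z_t=Y_t-\varepsilon(b_t+\E_tb_{t+1})$. The second bound in \eqref{eq:phi} gives $Z_t\ge0$. Before the process stops,
\[
\E_tZ_{t+1}-Z_t\le\varepsilon\Delta^{-3}D(z_t)-\tfrac12-\varepsilon(b_t+\E_tb_{t+2})\le-\tfrac12.
\]
This proves the claim.

Starting with no arrows, run the process in turn from each outer neighbor of $V_n$ that has no arrow yet. In the end all outer neighbors lead to $V_n$. Choose non-decreasing numbers $M_n\ge1$ such that this takes at most $M_n$ steps in total, with probability at least $1-1/n$. These numbers do not depend on the $k_i$.

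\emph{Step 3: the run lengths.}
Suppose that $k_1,\ldots,k_n$ have been chosen. By non-degeneracy and the connectedness of $V_n$, there is $t_n\ge t_{n-1}$ such that, with probability at least $1-1/n$, the sequences on $V_n$ have the following property. Any rotor walk that uses them and makes $t_n$ departures from vertices of $V_n$ visits $o$ at least $n$ times. Choose
\[
k_{n+1}>M_nk_n+t_n.
\]

Fix $n$. Suppose that this property holds and that the idealized process takes at most $M_n$ steps. We carry out that process in the true configuration. When it closes a cycle with lowest vertex $x_i$, we pop the cycle until the current run at $x_i$ is exhausted, which takes at most $k_i$ pops.

A vertex $x_j$ loses at most $M_nk_{j-1}$ rotors in total through cycles in which it is not the lowest vertex. Since $k_j>M_nk_{j-1}+t_n$ for $j>n$, its run never ends in such a cycle. So the first rotors agree with the arrows throughout, and at the end every arrow is backed by more than $t_n$ equal rotors. No rotor in $V_n$ has been deleted.

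In the resulting configuration, the walk from $o$ is led back to $V_n$ after each of its first $t_n$ exits. It therefore visits $o$ at least $n$ times. By Lemma \ref{lem:abelian}(2), so does the original walk. Hence $\pr[\ell_o(o)\ge n]\ge1-2/n$ for all $n$, and the walk is recurrent a.s.
\end{proof}

\subsection{Conjectures for amenable groups}
Theorems \ref{thm:main} and \ref{thm:subexp} leave out the amenable groups of exponential growth. We expect growth to be the deciding property.

\begin{conjecture}
Every finitely generated group of exponential growth has a Cayley graph on which all uniform rotation models are transient a.s.
\end{conjecture}

The configuration in Theorem \ref{thm:cayley}(2) is strongly dependent. For the classical model we expect the dichotomy to survive on amenable graphs.

\begin{conjecture}
Consider the uniform rotor-router walk with translation-invariant cyclic orders on any transient Cayley graph. Either it is recurrent a.s., or $I_N/N$ converges a.s.\ to the escape probability of simple random walk.
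\end{conjecture}

\end{document}
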